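# A short proof of norm resolvent convergence for graph-like manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Post proved that the Neumann Laplacian on a thin, possibly non-compact, graph-like manifold converges in the norm resolvent sense to the Kirchhoff Laplacian on the underlying weighted graph, together with its spectrum and eigenfunctions. We give a short self-contained proof under the same hypotheses. The unit ball of $H^1$, viewed inside $L^2$, is an ellipsoid whose support function determines the resolvent. It therefore suffices to show that two such ellipsoids are close, and the test functions of the classical min–max argument do this. The method also improves the rate of spectral convergence, from $\varepsilon^{1/2}$ to the optimal $\varepsilon$ in the standard scaling.

## 1. Introduction

**Known results.** For thin neighbourhoods of compact graphs, Rubinstein–Schatzman [RS], Kuchment–Zeng [KZ] and Exner–Post [EP05] proved convergence of eigenvalues by the min–max principle. Saitō [S] proved a weak form of resolvent convergence on trees.

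Min–max gives no information above the bottom of the essential spectrum. To treat non-compact spaces, Post [P06] introduced *δ-closeness*, now called quasi-unitary equivalence. His proof has four stages:

1. Lemmas on traces, vertex means, transversal modes and non-concentration at the vertices, partly quoted from [EP05].
2. Eight inequalities for four identification operators, including a comparison of the two sesquilinear forms.
3. A resolvent identity in a scale of Hilbert spaces.
4. Spectral perturbation theory for nearly unitary maps.

The later accounts [EP09, P12] streamline the estimates and keep this scheme. They are the simplest proofs known to me. Post and Zimmer [PZ22, PZ24] related the framework to Weidmann's convergence in a common Hilbert space [W], which gives another route to stage 4. Other approaches, under different hypotheses, use scattering theory [G], boundary triples [CEK] or Gaffney inequalities [EP25].

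**What is new.** Theorem 1 below is Post's main theorem [P06, Theorem 2.13], with the same hypotheses and the same identification operators on $L^2$. The contribution is its proof, in Sections 3–5, which quotes only textbook facts.

- Stages 2 and 3 are replaced by Lemma 1, which needs only *upper* bounds on the energy of test functions and their closeness in $L^2$. It needs no estimate of sesquilinear forms, no operator domains and no vertex conditions. Post's δ-closeness follows at the end as a formal corollary.
- Stage 1 reduces to Lemma 2, which rests on a Poincaré inequality that does not involve $\varepsilon$. The non-concentration lemma is not needed.
- Lemma 1 compares two operators on one Hilbert space, so stage 4 becomes ordinary perturbation theory, as in [W, PZ22].

Theorem 2 is a by-product. It gives a sharper spectral rate, which I have not found in the literature in this generality.

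The test functions are those of [KZ, EP05, P06]. The principle behind Lemma 1 is classical convexity: see [H] for support functions, [GH] for finite-dimensional ellipsoids and [AW] for convex functionals. Its use for this problem appears to be new.

## 2. Setting and statement

**The graph.** Let $X_0$ be a countable connected metric graph. Loops, multiple edges and half-lines are allowed. Each edge $e\cong(0,\ell_e)$ carries a smooth weight $p>0$. Put $b_e=\min\{1,\ell_e/2\}$, and assume:

- **(G1)** $\deg v\le d_0$ for all vertices $v$.
- **(G2)** $\ell_e\ge\ell_0$ for all edges $e$, where $0<\ell_0\le1$.
- **(G3)** $p\le p_+$ everywhere, and $p\ge p_->0$ within distance $b_e$ of the endpoints of $e$.

Set
$$\|f\|^2=\sum_e\int_e|f|^2p\,dx,\qquad \|f\|_1^2=\|f\|^2+\|f'\|^2 .$$
Derivatives are taken edge by edge, so $\|f\|_1$ also makes sense when $f$ jumps at vertices. The space $H^1(X_0)$ consists of the continuous functions with $\|f\|_1<\infty$. The form $\|f'\|^2$ on it defines the weighted Kirchhoff Laplacian $H_0$.

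**The manifold.** Let $(F,h)$ be a compact connected Riemannian manifold of dimension $m\ge1$, with or without boundary, whose measure $dy$ has mass 1. A manifold $X$ of dimension $d=m+1$ is glued according to the graph from tubes $U_e=e\times F$ and compact vertex pieces $(U_v,g_v)$. Let $X_\varepsilon=(X,g_\varepsilon)$, and assume:

- **(G4)** On all tubes, $(1-\eta)\bar g_\varepsilon\le g_\varepsilon\le(1+\eta)\bar g_\varepsilon$, where $\bar g_\varepsilon=dx^2+\varepsilon^2p^{2/m}h$ and $\eta=\eta(\varepsilon)\to0$.
- **(G5)** On all $U_v$, $c_-\varepsilon^2g_v\le g_\varepsilon\le c_+\varepsilon^{2\alpha}g_v$, where $c_\pm>0$.
- **(G6)** $m/d<\alpha\le1$.
- **(G7)** The volumes of the $(U_v,g_v)$ are bounded, and their second Neumann eigenvalues are bounded away from zero.

Condition (G4) is Post's matrix condition, read in a $\bar g_\varepsilon$-orthonormal frame. We also keep his standing collar convention [P06, Remark 2.8]. Each interface between a tube and $U_v$ has a collar $[0,\ell_-)\times F\subset U_v$, with coordinates $(s,y)$, on which
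$$|\partial_s|_{g_v}\le C,\qquad ds\,dy\le C\,d\mathrm{vol}_{g_v}.\tag{1}$$
The constants $\ell_-$ and $C$ are the same for all interfaces.

On $X_\varepsilon$ we use the measure $\mu=\varepsilon^{-m}\mathrm{vol}_{g_\varepsilon}$. The constant factor does not affect the Laplacian. Put $\|u\|_1^2=\|u\|^2+\|du\|^2$, and let $H^1(X_\varepsilon)$ be the closure of the smooth functions of bounded support in this norm. The form $\|du\|^2$ defines the (Neumann) Laplacian $H_\varepsilon$.

In this normalisation, Post's identification operators $J$ and $J'=N$ are
$$Jf=\begin{cases}f(x)&\text{at }(x,y)\in U_e,\\0&\text{on }U_v,\end{cases}\qquad\quad Nu(x)=\int_Fu(x,y)\,dy.$$
Note that $NJ=1$. Write
$$R_\varepsilon=(H_\varepsilon+1)^{-1}\quad(\varepsilon\ge0),\qquad\theta=\varepsilon^{\alpha d-m},\qquad\delta=\eta+\theta^{1/2}.$$
By (G4) and (G6), $\delta\to0$. Throughout, $\varepsilon$ is small, and $c,C>0$ depend only on $F$ and the constants in the hypotheses.

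**Theorem 1 (Post).** *Under these assumptions the following hold as $\varepsilon\to0$.*

**(i) Resolvents.** $\ \|R_\varepsilon-JR_0N\|+\|R_\varepsilon J-JR_0\|\le C\delta$.

**(ii) Spectra.** *Give $[0,\infty]$ the metric $|(1+\lambda)^{-1}-(1+\lambda')^{-1}|$. The Hausdorff distance between $\sigma(H_\varepsilon)\cup\{\infty\}$ and $\sigma(H_0)\cup\{\infty\}$ is at most $C\delta$. The same holds for the essential spectra. In particular, both converge uniformly on bounded intervals.*

**(iii) Functional calculus.** *Let $\varphi:[0,\infty]\to\mathbb C$ be bounded, Borel, and continuous at each point of $\sigma(H_0)\cup\{\infty\}$. Then $\|\varphi(H_\varepsilon)J-J\varphi(H_0)\|\to0$. If $\varphi(\infty)=0$, then also $\|\varphi(H_\varepsilon)-J\varphi(H_0)N\|\to0$.*

**(iv) Discrete spectrum and eigenfunctions.** *Let $I\subset\mathbb R$ be a bounded Borel set with $\partial I\cap\sigma(H_0)=\emptyset$. Then $\mathbf 1_I(H_\varepsilon)$ and $\mathbf 1_I(H_0)$ have the same rank for small $\varepsilon$.*

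*A discrete eigenvalue $\lambda$ of $H_0$ of multiplicity $k$ is the limit of exactly $k$ eigenvalues of $H_\varepsilon$, counted with multiplicity. If $H_0f=\lambda f$ and $\|f\|=1$, the sum of their eigenspaces contains a unit vector $u_\varepsilon$ with*
$$\|u_\varepsilon-Jf\|+\|Nu_\varepsilon-f\|\le C_\lambda\delta .$$

**(v) Closeness of order 1** [P06, Definition A.1]. *There are linear maps $J_1:H^1(X_0)\to H^1(X_\varepsilon)$ and $J_1':H^1(X_\varepsilon)\to H^1(X_0)$, and numbers $\kappa=\kappa(\varepsilon)\to0$, such that $\|J\|,\|N\|\le2$, $\|J-N^*\|\le\kappa$, and*
$$\|Jf-J_1f\|\le\kappa\|f\|_1,\qquad\|Nu-J_1'u\|\le\kappa\|u\|_1,\qquad\|u-JNu\|\le\kappa\|u\|_1,\tag{2}$$
$$|\langle dJ_1f,du\rangle-\langle f',(J_1'u)'\rangle|\le\kappa\|f\|_1\|u\|_1.\tag{3}$$

The remaining condition of Post's definition is a bound on $1-NJ$, which vanishes.

## 3. Energy balls control the resolvent

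For $\varepsilon\ge0$, regard the *energy ball*
$$B_\varepsilon=\{u\in H^1(X_\varepsilon):\|u\|_1\le1\}$$
as a subset of $L^2(X_\varepsilon)$. Let $d_H$ denote Hausdorff distance in the $L^2$ norm. The following lemma holds for any two non-negative self-adjoint operators and any bounded $J$.

**Lemma 1.** $\ \|R_\varepsilon-JR_0J^*\|\le(1+\|J\|)\,d_H(B_\varepsilon,JB_0)$.

*Proof.* The operator $R_\varepsilon^{1/2}$ maps $L^2$ isometrically onto $H^1$, so it maps the unit ball of $L^2$ onto $B_\varepsilon$. Hence, for a unit vector $g\in L^2(X_\varepsilon)$,
$$a:=\sup_{u\in B_\varepsilon}|\langle g,u\rangle|=\|R_\varepsilon^{1/2}g\|\le1,\qquad b:=\sup_{u\in JB_0}|\langle g,u\rangle|=\|R_0^{1/2}J^*g\|\le\|J\|.$$
These are suprema of the same 1-Lipschitz function, so $|a-b|\le d_H(B_\varepsilon,JB_0)$. Now
$$\langle g,(R_\varepsilon-JR_0J^*)g\rangle=a^2-b^2=(a+b)(a-b).$$
The operator on the left is self-adjoint, so taking the supremum of the modulus over $g$ gives its norm. ∎

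## 4. The energy balls are close

Let $\pi:X\to X_0$ collapse each cross-section $\{x\}\times F$ to $x$ and each $U_v$ to $v$. Let $\nu$ be the measure equal to $p\,dx\,dy$ on the tubes and to $\mathrm{vol}_{g_v}$ on $U_v$. The energy along the fibres of $\pi$ is
$$D(u)=\sum_e\int_{U_e}|d_yu|_h^2\,d\nu+\sum_v\int_{U_v}|du|_{g_v}^2\,d\nu .$$
None of $\pi$, $\nu$, $D$ depends on $\varepsilon$.

**Scaling.** On the tubes, (G4) gives
$$d\mu=w\,d\nu,\quad w=1+O(\eta),\qquad|du|^2d\mu=(1+O(\eta))\bigl(|\partial_xu|^2+\varepsilon^{-2}p^{-2/m}|d_yu|_h^2\bigr)d\nu.\tag{4}$$
On the vertex pieces, (G5) gives
$$d\mu\le C\theta\,d\nu,\qquad|du|^2d\mu\ge c\,\varepsilon^{1-2\alpha}|du|_{g_v}^2\,d\nu.\tag{5}$$
In particular $\|J\|\le1+C\eta$, and $\mu\le C\nu$ everywhere.

Since $\alpha d-m=1-d(1-\alpha)\le2\alpha-1\le2$, both $\varepsilon^{-2}$ and $\varepsilon^{1-2\alpha}$ are at least $\theta^{-1}$. Also $(Nu)'=N\partial_xu$, so Cauchy–Schwarz on $F$ gives
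$$\|Nu\|_1^2\le\sum_e\int_{U_e}(|u|^2+|\partial_xu|^2)\,d\nu .$$
Together with $p\le p_+$, these facts yield
$$\|Nu\|_1^2+c\,\theta^{-1}D(u)\le(1+C\eta)\|u\|_1^2.\tag{6}$$

**Lemma 2.** (a) *For $f\in H^1(X_0)$, the lift $Lf=f\circ\pi$ lies in $H^1(X_\varepsilon)$, and*
$$\|Lf-Jf\|^2\le C\theta\|f\|_1^2,\qquad\|Lf\|_1^2\le(1+C\eta+C\theta)\|f\|_1^2.$$
(b) *For $u\in H^1(X_\varepsilon)$ there is $Mu\in H^1(X_0)$ with*
$$\|Mu-Nu\|_1^2+\|u-LMu\|^2\le C\,D(u).$$

*Proof.* All maps below are linear. By density we may take $u$ smooth, and $f$ compactly supported, smooth on the edges and constant near the vertices. Then $Lf$ is smooth with bounded support.

Squaring $\phi(0)=\phi(s)-\int_0^s\phi'$ and averaging over $s\in(0,\ell)$ gives
$$|\phi(0)|^2\le\frac2\ell\int_0^\ell|\phi|^2+2\ell\int_0^\ell|\phi'|^2.\tag{7}$$

(a) At each vertex, apply (7) on an adjacent segment of length $\ell_0/2$. These segments do not overlap and $p\ge p_-$ on them, so $\sum_v|f(v)|^2\le C\|f\|_1^2$. By (5) and (G7),
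$$\|Lf-Jf\|^2=\sum_v\mu(U_v)|f(v)|^2\le C\theta\|f\|_1^2.$$
This sum is also the whole contribution of the vertex pieces to $\|Lf\|_1^2$. By (4), the tubes contribute at most $(1+C\eta)\|f\|_1^2$.

(b) Let $\bar u:X_0\to\mathbb C$ be the mean of $u$ on the fibres of $\pi$. Thus $\bar u=Nu$ on the open edges, and $\bar u(v)$ is the $\nu$-mean of $u$ on $U_v$. Every fibre is $F$ or some $U_v$, so by (G7) the fibres have a common Poincaré constant. Therefore
$$\int_X|u-\bar u\circ\pi|^2\,d\nu\le C\,D(u).\tag{8}$$

It remains to remove the jumps of $\bar u$. For an edge end $i$ at the vertex $v$, the jump is, in collar coordinates,
$$j_i=\bar u(v)-Nu(i)=\int_F\bigl(\bar u(v)-u(0,y)\bigr)\,dy.$$
Apply (7) to $s\mapsto u(s,y)-\bar u(v)$ with $\ell=\ell_-$, and integrate over $y$. By (1), (G1) and (8),
$$\sum_i|j_i|^2\le C\sum_v\int_{U_v}\bigl(|u-\bar u(v)|^2+|du|_{g_v}^2\bigr)d\nu\le C\,D(u).$$

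If $i$ is an end of $e$, let $\rho_i$ decrease linearly along $e$ from 1 at $i$ to 0 at distance $b_e$, and vanish elsewhere. The supports of the $\rho_i$ do not overlap, and $\|\rho_i\|_1^2\le p_+(1+2/\ell_0)$. Put
$$Mu=Nu+\sum_ij_i\rho_i .$$
Then $\|Mu-Nu\|_1^2\le C\,D(u)$. At each vertex $v$, the function $Mu$ has the limit $\bar u(v)$ along every edge, so $Mu\in H^1(X_0)$. Finally,
$$u-LMu=(u-\bar u\circ\pi)-J(Mu-Nu).$$
By (8) and $\mu\le C\nu$, this has squared norm at most $C\,D(u)$. ∎

**Proposition.** $\ d_H(B_\varepsilon,JB_0)\le C\delta$.

*Proof.* If $f\in B_0$, then Lemma 2(a) gives
$$\|Lf\|_1\le1+C\delta,\qquad\|Lf-Jf\|\le C\delta .$$
If $u\in B_\varepsilon$, then (6) gives $\|Nu\|_1\le1+C\eta$ and $D(u)\le C\theta$. So Lemma 2 gives
$$\|Mu\|_1\le1+C\delta,\qquad\|u-JMu\|\le\|u-LMu\|+\|(L-J)Mu\|\le C\delta.\tag{9}$$
Dividing $Lf$ and $Mu$ by $1+C\delta$ puts them in $B_\varepsilon$ and $B_0$ respectively, and moves them by at most $C\delta$ in $L^2$. ∎

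## 5. Proof of Theorem 1

By (4), the operator $\hat J=w^{-1/2}J$ is an isometry, with adjoint $\hat J^*u=N(w^{1/2}u)$. Hence
$$\|\hat J-J\|+\|\hat J^*-N\|\le C\eta,$$
and it suffices to prove the theorem with $\hat J,\hat J^*$ in place of $J,N$. Lemma 1 and the Proposition give
$$\|R_\varepsilon-S\|\le C\delta,\qquad\text{where }S=\hat JR_0\hat J^*\cong R_0\oplus0.\tag{10}$$
Everything now follows from (10), with no further geometry.

**(i)** Use (10) and $R_\varepsilon\hat J-\hat JR_0=(R_\varepsilon-S)\hat J$.

**(ii)** Let $a,b$ be self-adjoint elements of a unital $C^*$-algebra. If $\operatorname{dist}(t,\sigma(a))>\|a-b\|$, then $b-t$ is invertible by a Neumann series. So $\sigma(a)$ and $\sigma(b)$ are within Hausdorff distance $\|a-b\|$. Apply this to $R_\varepsilon$ and $S$. For the essential spectra, apply it to their classes modulo compact operators. Then adjoin the point $t=0$ and substitute $t=(1+\lambda)^{-1}$.

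**(iii)** Put $\psi(t)=\varphi(1/t-1)$ on $[0,1]$. The set $\Sigma=\sigma(S)=\sigma(R_0)\cup\{0\}$ does not depend on $\varepsilon$. Given $\gamma>0$, choose a polynomial $q$ with $|\psi-q|<\gamma$ on $\Sigma$. Since $\psi$ is continuous at the points of $\Sigma$, this inequality holds on a neighbourhood of $\Sigma$. By (ii), that neighbourhood contains $\sigma(R_\varepsilon)$ for small $\varepsilon$. Thus
$$\|\psi(R_\varepsilon)-\psi(S)\|\le2\gamma+\|q(R_\varepsilon)-q(S)\|=2\gamma+o(1).$$
Both claims follow, because $\psi(R_\varepsilon)=\varphi(H_\varepsilon)$ and
$$\psi(S)=\hat J\varphi(H_0)\hat J^*+\varphi(\infty)(1-\hat J\hat J^*).$$

**(iv)** By (iii), the orthogonal projections $P=\mathbf 1_I(H_\varepsilon)$ and $\hat J\mathbf 1_I(H_0)\hat J^*$ are eventually at distance less than 1. Each is then injective on the range of the other, so their ranks agree.

For a discrete eigenvalue $\lambda$, take a bounded open interval $I\ni\lambda$ with $\bar I\cap\sigma(H_0)=\{\lambda\}$. Then $H_\varepsilon$ has exactly $k$ eigenvalues in $I$, and they tend to $\lambda$ by (ii). The spectral theorem and (i) give
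$$\|(1-P)\hat Jf\|\le C_\lambda\bigl\|\bigl(R_\varepsilon-(1+\lambda)^{-1}\bigr)\hat Jf\bigr\|\le C_\lambda\delta .$$
Take $u_\varepsilon=P\hat Jf/\|P\hat Jf\|$, and note that $\hat J^*u_\varepsilon-f=\hat J^*(u_\varepsilon-\hat Jf)$.

**(v)** By (iii), the operator $Z=R_\varepsilon^{1/2}-\hat JR_0^{1/2}\hat J^*$ tends to 0 in norm. Define
$$J_1=R_\varepsilon^{1/2}\hat JR_0^{-1/2},\qquad J_1'=R_0^{1/2}\hat J^*R_\varepsilon^{-1/2}.$$
The three bounds in (2) follow from the identities
$$(J_1-\hat J)R_0^{1/2}=Z\hat J,\qquad(\hat J^*-J_1')R_\varepsilon^{1/2}=\hat J^*Z,\qquad(1-\hat J\hat J^*)R_\varepsilon^{1/2}=(1-\hat J\hat J^*)Z.$$
For the $H^1$ inner products we have exactly
$$\langle J_1f,u\rangle_1=\langle\hat JR_0^{-1/2}f,R_\varepsilon^{-1/2}u\rangle=\langle f,J_1'u\rangle_1 .$$
So the left side of (3) equals $|\langle J_1f,u\rangle-\langle f,J_1'u\rangle|$. By the first two identities, this is at most $2\|Z\|\,\|f\|_1\|u\|_1$. The other conditions hold because $\hat J$ is an isometry. ∎

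## 6. Complements

Nothing in this section is needed for Theorem 1.

### 6.1. A sharper rate for the spectrum

**Theorem 2.** *Let $\tau=\eta+\theta$. There is an isometry $W:L^2(X_0)\to L^2(X_\varepsilon)$ with*
$$\|R_\varepsilon-WR_0W^*\|\le C\tau .$$
*Consequently Theorem 1(ii) holds with $\tau$ in place of $\delta$.*

*Proof.* Let $A=LR_0^{1/2}$, which is bounded and injective. For a unit vector $g$, put $a=\|R_\varepsilon^{1/2}g\|$ and $b=\|A^*g\|$. As in Lemma 1, these are the suprema of $|\langle g,\cdot\rangle|$ over $B_\varepsilon$ and $LB_0$. Lemma 2(a) gives $b^2\le a^2+C\tau$, and in particular $b\le C$.

For $u\in B_\varepsilon$, Lemma 2(b), Cauchy–Schwarz in $\mathbb R^2$ and (6) give
$$\begin{aligned}|\langle g,u\rangle|&\le b\|Mu\|_1+\|u-LMu\|\\&\le b\|Nu\|_1+C\,D(u)^{1/2}\\&\le(b^2+C\theta)^{1/2}(1+C\eta)^{1/2}.\end{aligned}$$
Hence $a^2\le b^2+C\tau$, and so $\|R_\varepsilon-AA^*\|\le C\tau$.

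Next, $Jf$ and $Lf-Jf$ are orthogonal. So (4) and Lemma 2(a) give $\bigl|\|Lf\|^2-\|f\|^2\bigr|\le C\tau\|f\|_1^2$, which says that $\|A^*A-R_0\|\le C\tau$. In the polar decomposition $A=W|A|$, the factor $W$ is an isometry and $AA^*=WA^*AW^*$. This proves the estimate, and the proof of (ii) applies with $W$ in place of $\hat J$. ∎

For $\alpha=1$ and $\eta=O(\varepsilon)$, the spectral error is therefore $O(\varepsilon)$. This order is optimal. For $X_0=[0,1]$ and $X_\varepsilon=[-\varepsilon,1+\varepsilon]\times[0,\varepsilon]$, the first positive eigenvalues are $\pi^2$ and $\pi^2/(1+2\varepsilon)^2$. For compact, exactly scaled models, finer eigenvalue asymptotics are known [G].

### 6.2. Post's auxiliary maps

Post chooses $J_1=L$ and $J_1'=M$. These maps do not occur in (i)–(iv), but they also satisfy (v), with $\kappa=C\delta$. Indeed, (2) follows from Lemma 2, (6) and (9). Polarising (4) gives
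$$\langle dLf,du\rangle=\langle f',(Nu)'\rangle+O(\eta)\|f\|_1\|u\|_1 ,$$
and then (3) follows from $\|Mu-Nu\|_1\le C\delta\|u\|_1$.

### 6.3. The meaning of convergence of the discrete spectrum

By (ii) and (iv), the discrete spectra converge with multiplicity away from $\sigma_{\rm ess}(H_0)$. Further eigenvalues may merge into $\sigma_{\rm ess}(H_0)$, as [P06, Corollary A.14] allows. The Hausdorff statement for discrete spectra in [P06, Theorem A.13] must be read with this proviso, as the following example shows.

Take $X_0=[0,\infty)$ and $p=e^{-2x}$. The substitution $f=e^x\phi$ turns $H_0$ into $-\phi''+\phi$ with $\phi'(0)=-\phi(0)$. Hence $\sigma(H_0)=\{0\}\cup[1,\infty)$.

Let $F$ be a circle and $g_\varepsilon=\beta(x)^2dx^2+\varepsilon^2e^{-4x}dy^2$ on $[-\varepsilon,\infty)\times F$. Choose $\beta$ smooth with $1\le\beta\le1+\varepsilon$, equal to 1 outside a compact subset of $(0,\infty)$, and equal to $1+\varepsilon$ on an interval of length $2/\varepsilon$.

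Functions supported near infinity have Rayleigh quotient at least 1, so $\sigma_{\rm ess}(H_\varepsilon)\subset[1,\infty)$. Each half $[x_j,x_j+1/\varepsilon]$ of the chosen interval supports the function $e^x\sin(\pi\varepsilon(x-x_j))$, whose Rayleigh quotient is $(1+\pi^2\varepsilon^2)/(1+\varepsilon)^2<1$. So $H_\varepsilon$ has a second discrete eigenvalue below 1. By (ii) and (iv) it tends to 1, although $\sigma_{\rm disc}(H_0)=\{0\}$.
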